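\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Os}{\mathbb{O}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\GC}{\mathit{GC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\St}{\operatorname{Star}}
\newcommand{\ve}{\vec e}
\newcommand{\vN}{\vec N}
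\newcommand{\vl}{\vec\lambda}

\begin{document}

\title{The knot Floer spectrum as a cellular resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Sarkar associated to a grid diagram a filtered spectrum refining its link Floer complex, and showed that it does not depend on the choices in their construction. We give a short proof of this result. We arrange the positive domains into a topological category, and read off the spectrum from a cellular resolution of a diagram supported at a single object. The attaching maps come from the Hurewicz theorem, and invariance from the uniqueness of resolutions. No moduli spaces, framings or obstruction classes are needed. We also show that the resulting spectrum is the one that Manolescu and Sarkar defined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Floer homotopy type, in the sense of Cohen, Jones and Segal \cite{CJS}, is a spectrum whose cells are the generators of a Floer complex. Their recipe for building one asks for a framed flow category, that is, for compatibly framed moduli spaces of all dimensions. Lipshitz and Sarkar \cite{LS} supplied such spaces for Khovanov homology. Manolescu and Sarkar \cite{MS} supplied them for knot and link Floer homology \cite{OSk,Ras,OSl}, starting from its description by grid diagrams \cite{MOS,MOST,OSS}. Their moduli spaces involve bubbles, and the proof is long. It passes through stratified spaces modeled on symmetric products, an obstruction theory in framed cobordism, embeddings of permutohedra, and bimodules between flow categories.

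In this paper we reach the same spectrum by attaching cells directly. Let $\G$ be a grid diagram of size $n$ with a distinguished marking $O_1$. Let $\GC$ be the grid complex that counts rectangles avoiding $O_1$, recalled in Section~\ref{sec:gc}. It is a module over $\Z[U_2,\dots,U_n]$, with one Alexander filtration for each link component. We will construct a spectrum $\X(\G)$ and prove the following.

\begin{theorem}\label{thm:main}
The spectrum $\X(\G)$ is a multi-filtered CW spectrum with cellular chain complex $\GC$, and it carries maps
\[
U_j\colon \X(\G)\to\Sigma^2\X(\G),\qquad j=2,\dots,n,
\]
which induce the module structure of $\GC$. Up to multi-filtered stable homotopy equivalence commuting with the $U_j$, it depends only on $\G$ and $O_1$.
\end{theorem}

The proof uses nothing from \cite{MS}. The same uniqueness argument also applies to the spectra constructed there.

\begin{theorem}\label{thm:compare}
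Whatever choices are made in the construction of \cite{MS}, the resulting spectrum is multi-filtered stably homotopy equivalent to $\X(\G)$, by an equivalence commuting with the $U_j$.
\end{theorem}

In particular, we recover \cite[Theorem 1.1]{MS} as it is stated there.

\subsection{Rows and columns}
The differential of $\GC$ squares to zero only because the row $H_j$ and the column $V_j$ through a marking $O_j$ cancel. These are different domains, and their cancellation is the source of the bubbles in \cite{MS}. We deal with it by joining them with the segment
\[
\xi_j=\{tH_j+(1-t)V_j\mid 0\le t\le 1\}
\]
of real $2$-chains. Positive domains and these segments generate a topological category $\C$, in which composition is addition. Its objects are the generators of the grid complex, with arbitrary integer powers of the $U_j$ allowed.

\subsection{The resolution}
The argument goes as follows.
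\begin{itemize}[leftmargin=*]
\item We single out an object $z$ of $\C$ which receives a morphism from every generator of $\GC$.
\item For each object $w$ we write down a finite chain complex $T(w)$, and show that it is acyclic when $w\ne z$. This is the only combinatorial step.
\item We build a diagram of spaces $Y$ on $\C$, with one cell for each object mapping to $z$, so that $Y(w)$ has chain complex $T(w)$. Just before the cell of $w$ is attached, acyclicity says that $Y(w)$ is a homotopy sphere. We attach the cell so as to kill it.
\item We obtain $\X(\G)$ by keeping the cells indexed by generators of $\GC$.
\item Since $Y(w)$ is contractible for $w\ne z$, a map into $Y$ is determined by a single degree. This gives the maps $U_j$, and it gives invariance.
\end{itemize}

\subsection{Earlier work}
The closest work is \cite{MS}. From it we take the ideas of indexing everything by positive domains, of pairing $H_j$ with $V_j$, and of reducing an acyclicity statement to subsets of the Bruhat order; see also \cite[Section 4]{MOT}. Lemma~\ref{lem:bruhat} below is our version of the last step. In \cite[Section 3]{MS} the subsets in question are shown to be intervals, and are then paired off by a transposition. We need only the pairing, and we get it from the classical description of the Bruhat order by rank functions \cite[Chapter 2]{BB}.

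Sarkar \cite{Sar,SarThesis} had earlier built CW complexes from the part of a grid poset lying above a given element, in the spirit of Bj\"orner \cite{Bj}. His domains avoid the $X$-markings, so they contain no rows or columns. Adjoining exterior variables such as the $\xi_j$ to kill cycles is a device of Tate \cite{Tate}, and cell structures on diagrams are treated in \cite{DL}. Our complex $T$ is analogous to the resolution of the trivial module by the Barraud--Cornea cocycle in Morse theory \cite{BC,BDHO}. Hedenlund and Oldervoll \cite{HO} show in general that a framed flow category over a category determines a diagram of spectra on it; in Section~\ref{sec:compare} we carry out an instance of this by hand.

\subsection{Further directions}
We do not address the conjecture in \cite{MS} that $\X(\G)$ is invariant under grid moves. We also do not allow domains to cover $O_1$; see Tao \cite{Tao1,Tao2} for what is known in that setting.

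\subsection{Organization of the paper}
Section~\ref{sec:background} recalls the grid complex. Section~\ref{sec:category} defines $\C$, and Section~\ref{sec:acyclic} proves the acyclicity of $T(w)$. We construct $\X(\G)$ in Section~\ref{sec:construction}, and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:invariance}. Section~\ref{sec:compare} proves Theorem~\ref{thm:compare}, and Section~\ref{sec:example} works out the first cells for a $2\times2$ grid.

\subsection{Conventions}
We let $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$. The index $j$ runs from $2$ to $n$, as do the coordinates of $\R^{n-1}$. Inequalities between vectors are coordinatewise, $|u|$ is the sum of the coordinates of $u$, and $\ve_j$ is a unit vector. Spaces are compactly generated, and cellular chains of based spaces are reduced.

\section{Background}\label{sec:background}

\subsection{Grid diagrams}
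The following facts are standard; see \cite{MOS,MOST,OSS}.
\begin{enumerate}[leftmargin=*,label=(G-\arabic*)]
\item The grid is the torus $\R^2/n\Z^2$, cut into unit squares. The square $(p,q)=[p-1,p]\times[q-1,q]$ lies in column $p$ and row $q$. Every row and every column contains one $O$-marking and one $X$-marking, and these describe a link with components $L_1,\dots,L_\ell$. We place $O_1$ in the square $(n,n)$. We write $H_j$ and $V_j$ for the row and the column through $O_j$ (and $H_1,V_1$ for those through $O_1$). For $a\in\R^{n-1}$ we set $aH=\sum_j a_jH_j$ and $aV=\sum_j a_jV_j$.

\item A \emph{state} is a set of $n$ lattice points, one on each horizontal and each vertical circle. A \emph{domain} from a state $x$ to a state $y$ is an integral $2$-chain $D$, with coefficient zero at $O_1$, such that the horizontal part of $\partial D$ has boundary $y-x$. It is \emph{positive} if no coefficient is negative. We let $\Os(D)\in\Z^{n-1}$ be its vector of coefficients at $O_2,\dots,O_n$. The domains from a state to itself are the chains $aH+bV$ with $a,b\in\Z^{n-1}$. The entries of $a$ and $b$ are the coefficients along $V_1$ and $H_1$, respectively.

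\item A \emph{rectangle} from $x$ to $y$ is a domain given by an embedded rectangle with no point of $x$ in its interior. Its lower left and upper right corners are in $x$, and its other two corners are in $y$.

\item\label{g:index} The \emph{index} $\mu(D)$ is the sum, over the points of $x$ and the points of $y$, of the average of the four adjacent coefficients of $D$. Rectangles have index $1$, and $H_j$ and $V_j$ have index $2$. A positive domain of index $0$ is zero: it vanishes around every point of $x$, so $x=y$, and then it is a sum of rows and columns.

\item States have a Maslov grading $\gr$ and Alexander gradings $A=(A_1,\dots,A_\ell)\in(\frac12\Z)^\ell$. For a domain $D$ from $x$ to $y$, we have $\gr(x)-\gr(y)=\mu(D)-2|\Os(D)|$. The difference $A_i(x)-A_i(y)$ is the total coefficient of $D$ at the $X$-markings of $L_i$, minus that at the $O$-markings of $L_i$.

\item\label{g:signs} Suppose a domain from $x$ to $y$ is a concatenation $R*R'$ of two rectangles. If $x\neq y$, it has exactly two such decompositions. If $x=y$, it is some $H_j$ or $V_j$, and each of these has exactly one such decomposition at every state. A \emph{sign assignment} is a function $s$ from rectangles to $\{\pm1\}$ such that $s(R)s(R')$ takes opposite values on the two decompositions in the first case, equals $1$ for $H_j$, and equals $-1$ for $V_j$. Sign assignments exist \cite[Section 4]{MOST}, and we fix one.
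\end{enumerate}

\subsection{Grid complexes}\label{sec:gc}
A \emph{generator} is a pair $g=[x,u]$, where $x$ is a state and $u\in\Z^{n-1}$. We set
\[
\gr(g)=\gr(x)+2|u|,\qquad A_i(g)=A_i(x)+\sum_{O_j\in L_i}u_j,\qquad U_jg=[x,u-\ve_j].
\]
A domain from $g=[x,u]$ to $g'=[y,v]$ is a domain $D$ from $x$ to $y$ with $\Os(D)=u-v$. Then $\gr(g)-\gr(g')=\mu(D)$, and $A_i(g)-A_i(g')$ is the total coefficient of $D$ at the $X$-markings of $L_i$.

The complex $\GC$ is freely generated by the set $P=\{[x,u]\mid u\ge0\}$, with
\[
\partial g=\sum_{R\colon g\to g'}s(R)\,g'.
\]
The sum is over rectangles starting at $g$. Here, and in the action of $U_j$, generators outside $P$ are read as zero. For $h\in(\frac12\Z)^\ell$, the set $P_h=\{g\in P\mid A(g)\le h\}$ spans a subcomplex, and these subcomplexes form the Alexander multi-filtration. We put $P_\infty=P$.

A \emph{multi-filtered spectrum} is a functor $h\mapsto\X(h)$ from the poset $(\frac12\Z)^\ell\cup\{\infty\}$ to spectra. A map of these is an equivalence if it is one for every $h$. When $O_j\in L_i$, the map $U_j$ will be a natural transformation $\X(h)\to\Sigma^2\X(h-\ve_i)$. An \emph{equivalence commuting with the $U_j$} means an isomorphism in the homotopy category of multi-filtered spectra that intertwines these maps.

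\section{The category of positive domains}\label{sec:category}

\subsection{Definition and cell structure}

\begin{definition}
The objects of $\C$ are the generators. A morphism from $[x,u]$ to $[y,v]$ is a real $2$-chain $f$ with $\Os(f)=u-v$ that can be written as
\[
f=D+aH+bV,\qquad a,b\in\R_+^{n-1},\quad a+b\in\N^{n-1},
\]
where $D$ is a positive domain from $x$ to $y$. We topologize $\C(g,g')$ as a subset of $\R^{n^2}$. Composition, denoted by $*$, is addition of chains.
\end{definition}

The translations $U_j$ are automorphisms of $\C$. For a positive domain $D$ and a set $I\subset\{2,\dots,n\}$, consider the cube
\[
D\xi_I=\Bigl\{D+\sum_{j\in I}\bigl(t_jH_j+(1-t_j)V_j\bigr)\Bigm| 0\le t_j\le1\Bigr\},
\]
oriented by the coordinates $t_j$ in increasing order of $j$. If $D$ starts at $g$, this cube lies in $\C(g,g')$, where $g'$ is obtained from the endpoint of $D$ by applying $U_j$ for all $j\in I$. Thus
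\begin{equation}\label{eq:grading}
\gr(g)-\gr(g')=\mu(D)+2|I|.
\end{equation}

\begin{lemma}\label{lem:cubes}
The cubes $D\xi_I$ make each $\C(g,g')$ a finite CW complex, and composition is cellular. On cellular chains, the $\xi_j$ multiply as exterior variables that commute with domains, and $\partial\xi_j$ is the formal difference $H_j-V_j$. A morphism other than an identity lowers $\gr$, and does not raise $A$ or $u$.
\end{lemma}

\begin{proof}
Moving the integer parts of $a$ and $b$ into $D$ shows that every morphism lies in one of the cubes. If $D_0$ is any domain from $g$ to $g'$, the cubes in $\C(g,g')$ are unit lattice cubes in the affine space $\{D_0+tH-tV\mid t\in\R^{n-1}\}$, and they are closed under taking faces. Positivity along $V_1$ and $H_1$ bounds $t$, so there are finitely many.

Composition maps $D\xi_I\times D'\xi_{I'}$ onto a union of cubes of dimension $|I\cup I'|$. If $I$ and $I'$ are disjoint, it identifies the product with $(D*D')\xi_{I\cup I'}$, up to reordering the coordinates. This gives the formulas on chains. The last claim follows from \eqref{eq:grading} and \ref{g:index}, since the vertices of any cube are positive domains.
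\end{proof}

\subsection{Rank functions}\label{sec:rank}
Draw a state $x$ in $[0,n)^2$, and define its \emph{rank function} by
\[
r_x(p,q)=\#\bigl(x\cap([0,p)\times[0,q))\bigr),\qquad 0\le p,q\le n.
\]
The difference $r_x-r_y$ vanishes when $p$ or $q$ is $0$ or $n$, so we may regard it as a $2$-chain on the torus which is zero along $H_1$ and $V_1$. It is a domain from $x$ to $y$, because the mixed second difference of $r_x$ is the indicator function of $x$. Hence every domain from $x$ to $y$ is uniquely of the form
\begin{equation}\label{eq:normal}
r_x-r_y+aH+bV,\qquad a,b\in\Z^{n-1},
\end{equation}
and if it is positive then $a,b\ge0$.

Let $x_0=\{(p,n-1-p)\mid 0\le p<n\}$ be the antidiagonal state. For every $x$ we have
\[
r_{x_0}(p,q)=\max(0,p+q-n)\le r_x(p,q)\le n.
\]
Define the \emph{level} of a generator by
\[
m([x,u])=u-\Os(r_x-r_{x_0})+(n,\dots,n)\in\Z^{n-1}.
\]
The domain \eqref{eq:normal} lowers the level by $a+b$. Let
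\[
\Gamma=\{g\mid m(g)\ge0\},
\]
and let $z$ be the generator with state $x_0$ and level $0$. Then $P\subset\Gamma$, and any generator with a morphism to an element of $\Gamma$ is itself in $\Gamma$. For $g=[x,u]\in\Gamma$, the chain $r_x-r_{x_0}+m(g)H$ is a positive domain from $g$ to $z$. So $z$ is the unique element of least grading in $\Gamma$. There are finitely many elements of $\Gamma$ in each grading.

\begin{lemma}\label{lem:descend}
Every $g\in\Gamma\setminus\{z\}$ is the source of a rectangle that ends in $\Gamma$.
\end{lemma}

\begin{proof}
If $m(g)_j>0$, then $U_jg\in\Gamma$, and we take the first rectangle in the decomposition of $H_j$. If $m(g)=0$, then the state of $g$ is not $x_0$. So, for some $1\le p<n$, its point on the vertical circle $p-1$ is lower than its point on the circle $p$. These two points span a rectangle that avoids $H_1$ and $V_1$, and hence preserves the level.
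\end{proof}

\section{An acyclic complex}\label{sec:acyclic}

In this section we define the chain complex that our diagram of spaces will realize, and compute its homology.

\begin{definition}
For a generator $w$, let
\[
T(w)=\bigoplus_{g\in\Gamma}C_*(\C(w,g))\otimes e_g,
\]
where $C_*$ denotes cellular chains and $e_g$ is a symbol of degree $\gr(g)$. Set $e_g=0$ for $g\notin\Gamma$. The differential is determined by
\begin{equation}\label{eq:diff}
\partial e_g=\sum_{R\colon g\to g'}s(R)\,R\,e_{g'}-\sum_j\xi_j\,e_{U_jg}
\end{equation}
and the rule $\partial(c\,e_g)=(\partial c)\,e_g+(-1)^{\dim c}\,c*\partial e_g$.
\end{definition}

\begin{lemma}
We have $\partial^2=0$.
\end{lemma}

\begin{proof}
Omitting the symbols $e$, whose subscripts are determined by their coefficients, we find that $\partial^2e_g$ is
\[
\sum_{R,R'}s(R)s(R')\,R*R'-\sum_j(H_j-V_j)+\sum_{R,j}s(R)(\xi_jR-R\xi_j)-\sum_{j,j'}\xi_j\xi_{j'}.
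\]
The first two sums cancel by \ref{g:signs}, and the last two vanish by Lemma~\ref{lem:cubes}. Discarding the generators outside $\Gamma$ does no harm, since a composite that ends in $\Gamma$ stays in $\Gamma$ throughout.
\end{proof}

\begin{proposition}\label{prop:acyclic}
We have $T(z)=\Z e_z$, and $T(w)$ is acyclic for every $w\ne z$.
\end{proposition}

We first treat the complexes to which this will reduce. Fix a state $x$ and vectors $a,b\in\N^{n-1}$. Let $T^{x}_{a,b}$ be generated by the positive domains \eqref{eq:normal} with these $x,a,b$ and with any $y$. Its differential appends, with the signs $s(R)$, the rectangles that avoid $H_1$ and $V_1$.

\begin{lemma}\label{lem:bruhat}
The complex $T^x_{a,b}$ is acyclic unless $a=b=0$ and $x=x_0$.
\end{lemma}

\begin{proof}
The basis is indexed by the states $y$ with $r_y\le\rho$, where $\rho=r_x+aH+bV$, viewed as a function of $0\le p,q\le n$. We claim that, after exchanging the roles of rows and columns if necessary, there is some $1\le p<n$ with
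\begin{equation}\label{eq:redundant}
\rho(p,q)\ge\min\{\rho(p-1,q)+1,\ \rho(p+1,q)\}\qquad\text{for all }q.
\end{equation}
If $b\ne0$, let $p$ be the leftmost column in which $bV$ is nonzero. Since $r_x$ is nondecreasing in $p$, we get $\rho(p,q)\ge\rho(p-1,q)+1$. The case $a\ne0$ is symmetric.

If $a=b=0$ and $x\ne x_0$, choose $p$ so that the heights $t,t'$ of the points of $x$ on the vertical circles $p-1$ and $p$ satisfy $t<t'$. For $q>t$ we have $r_x(p,q)=r_x(p-1,q)+1$, and for $q\le t$ we have $r_x(p,q)=r_x(p+1,q)$. This proves the claim.

Now every rank function satisfies
\[
r_y(p,q)\le\min\{r_y(p-1,q)+1,\ r_y(p+1,q)\}.
\]
By \eqref{eq:redundant}, the inequalities $r_y\le\rho$ in column $p$ therefore follow from those in the adjacent columns. Swapping the heights of the points of $y$ on the circles $p-1$ and $p$ changes $r_y$ only in column $p$. Hence this swap is a free involution of the basis.

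Filter $T^x_{a,b}$ by the sum of the coefficients of the domain outside column $p$. The associated graded differential counts only the rectangles that lie in column $p$ and avoid $H_1$. Each of these joins the two members of an orbit of the involution, and each orbit has exactly one of them. So the associated graded complex is a finite sum of copies of $\Z\xrightarrow{\pm1}\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
The first claim holds because $z$ has the least grading in $\Gamma$. If $w\notin\Gamma$, then $T(w)=0$. So let $w=[x,u]\in\Gamma\setminus\{z\}$, and write $m=m(w)$. The complex $T(w)$ has a finite basis of cubes $D\xi_I$, where $D=r_x-r_y+aH+bV$ is positive, $a+b\le m$, and
\[
I\subset J(D)=\{j\mid a_j+b_j<m_j\}.
\]

The basis elements with $J(D)=\varnothing$ end at level $0$. In their differentials only the rectangles that preserve the level survive. They therefore span a subcomplex $\bigoplus_{a+b=m}T^x_{a,b}$, which is acyclic by Lemma~\ref{lem:bruhat}.

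Filter the quotient complex by the sum of the coefficients of $D$. Appending a rectangle increases this sum, and so does replacing $\xi_j$ by $H_j$ or $V_j$. The associated graded complex thus has one summand for each $D$ with $J(D)\ne\varnothing$. This summand is the exterior algebra on $\{\xi_j\mid j\in J(D)\}$, with differential given by multiplication by $-\sum_{j\in J(D)}\xi_j$. It is acyclic, since contraction with any one of the variables is a null-homotopy of the identity, up to sign.
\end{proof}

\section{Constructing the spectrum}\label{sec:construction}

\subsection{Cells and degrees}
A \emph{$\C$-space} is a continuous contravariant functor $Y$ from $\C$ to based spaces. Thus $f\in\C(w,g)$ gives a map $Y(g)\to Y(w)$, written $y\mapsto f\cdot y$. Let $F_g=\C(-,g)_+$. For a based space $K$, maps $F_g\wedge K\to Y$ correspond to maps $K\to Y(g)$. So a map $S^{d-1}\to Y(g)$ allows us to glue $F_g\wedge\mathbb{D}^d$ to $Y$. We call this a \emph{$d$-cell of type $g$}.

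Fix an integer $N$ with $N+\gr(z)\ge2$. We call $Y$ \emph{cellular} if it is built, in order of dimension, from at most one oriented cell $e_g$ of each type $g\in\Gamma$, where $\dim e_g=N+\gr(g)$.

For a continuous covariant functor $\chi$ from $\C$ to based spaces, let $Y\wedge_\C\chi$ be the quotient of $\bigvee_gY(g)\wedge\chi(g)$ by the relations $(f\cdot y,t)\sim(y,\chi(f)t)$. This operation preserves pushouts and unions, and takes $F_g$ to $\chi(g)$. We will use two kinds of functors $\chi$.

First, call a set $Q$ of objects \emph{convex} if, whenever $g\to g'\to g''$ are morphisms with $g,g''\in Q$, we also have $g'\in Q$. Let $\chi_Q$ be $S^0$ on $Q$ and a point elsewhere, with all morphisms between elements of $Q$ acting as the identity. We write
\[
|Y|_Q=Y\wedge_\C\chi_Q.
\]
If $Y$ is cellular, this space has one ordinary cell for each cell of $Y$ whose type is in $Q$. In particular, $|Y|_{\{g\}}$ is a sphere when $Y$ has a cell of type $g$. If $\psi\colon Y'\to Y$ is a map of cellular $\C$-spaces that both have such a cell, we let $d_g(\psi)$ be the degree of $|\psi|_{\{g\}}$.

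Second, let $R\colon g\to g'$ be a rectangle. By \eqref{eq:grading}, it is an isolated point of $\C(g,g')$, and it is not a composite of non-identity morphisms. So there is a functor $\chi_R$ which is $S^0$ at $g$ and $g'$ and a point elsewhere, such that $R$ acts as the identity and all other non-identity morphisms act trivially. If $Y$ has cells of types $g$ and $g'$, then $Y\wedge_\C\chi_R$ has two cells. We let $[Y:R]$ be the degree of the attaching map between them. It is the coefficient of $R\times e_{g'}$ in the boundary of $e_g$.

\begin{lemma}\label{lem:degrees}
Let $\psi\colon Y'\to Y$ be a map of cellular $\C$-spaces, both with cells of types $g$ and $g'$. For every rectangle $R\colon g\to g'$, we have
\[
d_g(\psi)\,[Y:R]=[Y':R]\,d_{g'}(\psi).
\]
\end{lemma}

\begin{proof}
The cofiber sequence $|Y|_{\{g'\}}\to Y\wedge_\C\chi_R\to|Y|_{\{g\}}$ is natural in $Y$, and its connecting map has degree $[Y:R]$.
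\end{proof}

\subsection{The inductive construction}

\begin{proposition}\label{prop:exist}
There is a cellular $\C$-space $Y$, with a cell of every type in $\Gamma$, such that each $Y(w)$ is a CW complex with cellular chain complex $T(w)$, shifted up by $N$. In particular, $[Y:R]=s(R)$ for all rectangles in $\Gamma$, the space $Y(z)$ is a sphere, and $Y(w)$ is contractible for $w\ne z$.
\end{proposition}

\begin{proof}
We construct the union $Y^k$ of the cells $e_g$ with $\gr(g)\le k$, by induction on $k$. The inductive hypothesis has three parts:
\begin{itemize}[leftmargin=*]
\item each $Y^k(w)$ is a CW complex, whose cells are the basepoint and the products $c\times e_g$, with $c$ a cube of $\C(w,g)$ and $\gr(g)\le k$;
\item the action of $\C$ is cellular, and is given on chains by composition in the first factor;
\item the boundary of $c\times e_g$ is given by the differential of $T(w)$.
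\end{itemize}
For $k=\gr(z)$ we take $F_z\wedge S^{N+k}$.

Suppose $Y^{k-1}$ has been built, and let $g\in\Gamma$ have grading $k$. The chain complex of $Y^{k-1}(g)$ is spanned by all the basis elements of $T(g)$ except $e_g$. By Proposition~\ref{prop:acyclic}, its homology is a single copy of $\Z$, in degree $N+k-1$, generated by the cycle $\partial e_g$ from \eqref{eq:diff}. The space $Y^{k-1}(g)$ has no $1$-cells, so it is simply connected. By the Hurewicz theorem, the class of $\partial e_g$ is represented by a based map
\[
S^{N+k-1}\to Y^{k-1}(g).
\]
We attach a cell of type $g$ along this map, and do the same for every $g\in\Gamma$ of grading $k$.

By \eqref{eq:grading}, a cell $D\xi_I\times e_{g'}$ of $Y^{k-1}(g)$ has dimension $N+k-\mu(D)-|I|$, which is at most $N+k-1$. Hence the attaching map is cellular, and it represents the cycle $\partial e_g$ itself. Since the action on $Y^{k-1}$ is cellular, the cells $c\times e_g$ are attached to $Y^{k-1}(w)$ cellularly, and their boundaries are $\partial c\times e_g+(-1)^{\dim c}c*\partial e_g$. The action on the new cells is composition in $\C$. This completes the induction, and we let $Y=\bigcup_kY^k$.

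For $w\ne z$ the complex $Y(w)$ is simply connected and acyclic, hence contractible.
\end{proof}

\subsection{The knot Floer spectrum}
The sets $P_h$ are convex by Lemma~\ref{lem:cubes}. For $h\le h'$, there is a natural inclusion $\chi_{P_h}\to\chi_{P_{h'}}$.

\begin{definition}
The multi-filtered spectrum $\X(\G)$ is given by
\[
\X(\G,h)=\Sigma^{-N}\Sigma^\infty|Y|_{P_h},\qquad \X(\G)=\X(\G,\infty).
\]
\end{definition}

This has one cell of dimension $\gr(g)$ for each $g\in P$, and $\X(\G,h)$ is the subcomplex with the cells in $P_h$. For $g\in P$, the canonical map $Y(g)\to|Y|_P$ projects $c\times e_{g'}$ onto $e_{g'}$ if $g'\in P$, and to the basepoint otherwise. The cellular differential is therefore obtained from \eqref{eq:diff} by replacing each $R$ with $1$ and each $\xi_j$ with $0$. This is the differential of $\GC$.

\subsection{The maps \texorpdfstring{$U_j$}{Uj}}
Let
\[
\sigma_jY=\Sigma^2(Y\circ U_j),\qquad z_j=U_j^{-1}z.
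\]
The $\C$-space $\sigma_jY$ is cellular, with a cell $\Sigma^2e_{U_jg}$ of type $g$ for each $g\in U_j^{-1}\Gamma\subset\Gamma$, and $[\sigma_jY:R]=s(R)$. Its value is a sphere at $z_j$, and is contractible at every other object.

We define a map $\theta_j\colon Y\to\sigma_jY$ one cell at a time. The cells with type outside $U_j^{-1}\Gamma$ form a subcomplex, which we send to the basepoint. The cell $e_{z_j}$ is attached to this subcomplex, so we may send it to the sphere $\sigma_jY(z_j)$ with degree one. The map extends over each remaining cell $e_g$, because $\sigma_jY(g)$ is contractible. By Lemmas~\ref{lem:descend} and~\ref{lem:degrees}, and induction on the grading, $d_g(\theta_j)=1$ for all $g\in U_j^{-1}\Gamma$.

If $O_j\in L_i$, we let $U_j\colon\X(\G,h)\to\Sigma^2\X(\G,h-\ve_i)$ be induced by
\begin{equation}\label{eq:U}
|Y|_{P_h}\xrightarrow{\ \theta_j\ }|\sigma_jY|_{P_h}=\Sigma^2|Y|_{U_jP_h}\longrightarrow\Sigma^2|Y|_{P_{h-\ve_i}}.
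\end{equation}
The last map collapses the cells $[x,u]$ with $u_j=-1$. The composite is cellular and natural in $h$. On chains it sends $g$ to $U_jg$ when $U_jg\in P$, and to zero otherwise. This proves the first half of Theorem~\ref{thm:main}.

\section{Invariance}\label{sec:invariance}

We now show that $Y$ is determined by the types of its cells and by the numbers $[Y:R]$.

We work with \emph{$\C$-spectra}, that is, continuous contravariant functors from $\C$ to spectra, with equivalences defined objectwise. These form a stable model category in which objects built from cells are cofibrant \cite[Theorem A.1.1]{SS}. We use two formal properties. First, the spectrum of maps from $\Sigma^kF_g$ to $Z$ is $\Sigma^{-k}Z(g)$. Second, on objects built from cells, the operation $-\wedge_\C\chi$ preserves equivalences, cofiber sequences and mapping telescopes. We define cellular $\C$-spectra as before, but with $\dim e_g=\gr(g)$. The definitions of $|Y|_Q$, $d_g$, $[Y:R]$ and $\sigma_j$ carry over, and so does Lemma~\ref{lem:degrees}.

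\begin{definition}\label{def:model}
A \emph{model} for $\G$ consists of:
\begin{itemize}[leftmargin=*]
\item a cellular $\C$-spectrum $Y'$ with a cell of every type in $\Gamma$, such that $[Y':R]=s'(R)$ for some sign assignment $s'$ and all rectangles $R$ in $\Gamma$;
\item maps $\theta'_j\colon Y'\to\sigma_jY'$ with $d_{z_j}(\theta_j')=1$.
\end{itemize}
Its \emph{realization} is the multi-filtered spectrum $h\mapsto|Y'|_{P_h}$, with the maps $U_j$ defined as in \eqref{eq:U}.
\end{definition}

Any choices in Section~\ref{sec:construction} yield a model $\Sigma^{-N}\Sigma^\infty Y$ whose realization is $\X(\G)$. We fix one of these, and denote it again by $Y$.

\begin{lemma}\label{lem:maps}
Let $Y'$ be a model, and let $(Z,v)$ be either $(Y,z)$ or $(\sigma_jY,z_j)$. Then $d_v$ is a bijection from the set of homotopy classes of maps $Y'\to Z$ to $\Z$.
\end{lemma}

\begin{proof}
The spectrum of maps $Y'\to Z$ is the homotopy limit of the spectra of maps out of the skeleta of $Y'$. The layers of this tower are
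\[
\prod_{g\in\Gamma,\ \gr(g)=k}\Sigma^{-k}Z(g).
\]
All the factors are contractible except the one with $g=v$, which is the sphere spectrum. So the homotopy classes of maps form a copy of $\Z$. The integer $d$ corresponds to the map that sends $e_v$ with degree $d$ to the bottom cell of $Z$, and collapses the other cells of dimension at most $\gr(v)$. This map has $d_v=d$.
\end{proof}

\begin{proposition}\label{prop:unique}
The realization of any model $Y'$ is multi-filtered equivalent to $\X(\G)$, by an equivalence commuting with the $U_j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:maps} there is a map $\psi\colon Y'\to Y$ with $d_z(\psi)=1$. Lemma~\ref{lem:degrees} gives
\begin{equation}\label{eq:gauge}
d_g(\psi)\,s(R)=s'(R)\,d_{g'}(\psi)
\end{equation}
for every rectangle $R\colon g\to g'$ in $\Gamma$. By Lemma~\ref{lem:descend} and induction on the grading, $d_g(\psi)=\pm1$ for all $g\in\Gamma$. Thus $|\psi|_{P_h}$ is an equivalence on each quotient of consecutive skeleta. It is therefore an equivalence for every $h$, including $h=\infty$.

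Next, decompose the row $H_j$, viewed as a domain from $z_j$ to $z$, as $R*R'$. By \ref{g:signs} we have $s(R)s(R')=s'(R)s'(R')=1$. Applying \eqref{eq:gauge} twice, we get $d_{z_j}(\psi)=d_z(\psi)=1$. Hence the two maps
\[
\theta_j\circ\psi,\quad(\sigma_j\psi)\circ\theta'_j\ \colon\ Y'\to\sigma_jY
\]
both have degree one at $z_j$. By Lemma~\ref{lem:maps} they are homotopic. The rest of \eqref{eq:U} is natural in the $\C$-spectrum, so the realization of $\psi$ commutes with $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cell structure and the maps $U_j$ were obtained in Section~\ref{sec:construction}. The choices made were the sign assignment, the integer $N$, the attaching maps, and the maps $\theta_j$. Every set of choices gives a model, so Proposition~\ref{prop:unique} applies.
\end{proof}

\begin{remark}
The same argument shows that $|\psi|_Q$ is an equivalence for every convex $Q\subset\Gamma$. Requiring $u_j=0$ for certain $j$, or fixing the value of $A$, defines convex subsets of $P$. So the hat, tilde and associated graded versions of the spectrum are also invariants of the marked grid.
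\end{remark}

\section{Comparison with the flow category}\label{sec:compare}

In this section we show that the construction of \cite{MS} produces a model. We use only the description of its output, which we now recall.

\subsection{The moduli spaces}
\begin{enumerate}[leftmargin=*,label=(M-\arabic*)]
\item\label{m:strata} Let $D$ be a positive domain and let $\vN\in\N^{n-1}$, not both zero. Let $\vl$ be a tuple of ordered partitions of the entries of $\vN$. To these data is associated a compact stratified subset $\bM_{\vN,\vl}(D)$ of a Euclidean space, with top stratum $\M_{\vN,\vl}(D)$. There are finitely many other strata. Each has smaller dimension, and is a product
\[
\M_{\vN^1,\vl^1}(D^1)\times\dots\times\M_{\vN^r,\vl^r}(D^r),\qquad r\ge1,
\]
where the $D^t$ are consecutive domains and, for some $a,b\in\N^{n-1}$,
\[
D=\sum_tD^t+aH+bV,\qquad\sum_t\vN^t=\vN+a+b.
\]
The closure of this stratum is the product of the closures of the factors, compatibly with their stratifications \cite[Section 9.1]{MS}.

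\item\label{m:flow} In the framed flow category, the space $\bM(g,g')$ is the union of the spaces $\bM_{0}(D)$ with $\vN=0$, over the positive domains $D$ from $g$ to $g'$. These are glued along their common strata, and composition is the inclusion of product strata. For a rectangle $R$, the space $\bM_0(R)$ is a point, framed with sign $s(R)$ \cite[Sections 12.2, 12.7 and 14.5]{MS}.
\end{enumerate}
The objects in \cite{MS} are the elements of $P$. All of the data are invariant under the translations $U_j$, and $\Gamma$ lies in a translate of $P$. So we may take the set of objects to be $\Gamma$ instead.

\begin{lemma}\label{lem:functor}
There are continuous maps $\varphi\colon\bM(g,g')\to\C(g,g')$ that respect composition and translation, such that $\varphi^{-1}(R)=\bM_0(R)$ for every rectangle $R$.
\end{lemma}

\begin{proof}
For a positive domain $D$ and $\vN\in\N^{n-1}$, consider the convex polytope
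\[
\Bx(D,\vN)=\{D+aH+bV\mid a,b\in\R_+^{n-1},\ a+b=\vN\}.
\]
It lies in a morphism space of $\C$. Let $\St(D,\vN)$ be the union of all the boxes in that morphism space which contain $\Bx(D,\vN)$. This is a compact star-shaped polyhedron, and so it is an absolute retract.

The Minkowski sum of two boxes is the box obtained by adding their data. For a stratum as in \ref{m:strata}, we have $\Bx(D,\vN)\subset\sum_t\Bx(D^t,\vN^t)$, and consequently
\begin{equation}\label{eq:stars}
\sum_t\St(D^t,\vN^t)\subset\St(D,\vN).
\end{equation}

We define maps $\varphi\colon\bM_{\vN,\vl}(D)\to\St(D,\vN)$ by induction on dimension, requiring that
\[
\varphi(p_1,\dots,p_r)=\varphi(p_1)+\dots+\varphi(p_r)
\]
on every stratum other than the top one. By induction, this formula also holds on the closure of such a stratum. It therefore defines a continuous map on the closed set formed by the lower strata, and this map has values in $\St(D,\vN)$ by \eqref{eq:stars}. Since the target is an absolute retract, the map extends over the top stratum.

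These maps agree on common strata, so they glue to maps on the spaces $\bM(g,g')$, which respect composition and translation. If $\mu(D)=1$, the morphism space containing $D$ is discrete, and so $\St(D,0)=\{D\}$. This gives the last claim.
\end{proof}

\subsection{The Cohen--Jones--Segal construction}
We follow \cite[Section 3.3]{LS} and \cite[Section 14.3]{MS}. After truncating the flow category above some grading, one assigns to each object $g$ a cube $\Cell(g)$, whose dimension is $\gr(g)$ plus a constant. For each lower object $g'$, the framed embedding of $\bM(g,g')$ identifies
\[
\bM(g,g')\times\Cell(g')
\]
with a closed subset of $\partial\Cell(g)$. Two such subsets overlap along the broken flow lines, that is, along $\bM(g,g')\times\bM(g',g'')\times\Cell(g'')$. The attaching map is $(p,y)\mapsto y$ on these subsets, and is constant elsewhere. The cells are oriented so that a framed point contributes its sign to the cellular differential.

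The spectrum is the homotopy colimit of the desuspensions of these complexes. The maps in the colimit add higher cells, multiply all cells by intervals, or rescale the normal coordinates. The map $U_j$ collapses the cells with $u_j=0$, and uses translation to identify what remains with the double suspension, preserving the orientations of the cells.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We repeat this construction with $\C$-spaces, and with $\Gamma$ as the set of objects. We attach $\Cell(g)$ as a cell of type $g$, by the map
\[
(p,y)\longmapsto\varphi(p)\cdot y\qquad\text{on }\bM(g,g')\times\Cell(g'),
\]
and by the constant map elsewhere. The formulas agree on overlaps, because $\varphi$ respects composition. Along the frontier of one of these subsets, $y$ is sent to the basepoint in the original complex. By induction, the same is then true in the $\C$-space. So the new attaching map is continuous.

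The maps in the homotopy colimit do not change the coordinate $p$, so they are also defined for these $\C$-spaces. We obtain a cellular $\C$-spectrum $Y'$ with a cell of every type in $\Gamma$. The number $[Y':R]$ is the signed count of $\varphi^{-1}(R)$, which is $s(R)$. Since $\varphi$ respects translation, collapsing the cells outside $U_j^{-1}\Gamma$ and translating gives a map $\theta'_j\colon Y'\to\sigma_jY'$, with degree one on each remaining cell. Thus $Y'$ is a model.

Passing from $Y'$ to $|Y'|_{P_h}$ forgets the factors $\varphi(p)$ and keeps only the cells in $P_h$. The result is the Cohen--Jones--Segal spectrum of the full subcategory on $P_h$, which is the filtration level $h$ in \cite{MS}. Likewise, \eqref{eq:U} becomes the map $U_j$ just described. The theorem now follows from Proposition~\ref{prop:unique}.
\end{proof}

\section{An example}\label{sec:example}

Let $n=2$, so that $O_2$ is in the square $(1,1)$. There are two states, $x_0$ and $x_1=\{(0,0),(1,1)\}$. The square $(1,1)$ is a rectangle $R$ from $x_1$ to $x_0$. The squares $(2,1)$ and $(1,2)$ are rectangles $R_H$ and $R_V$ from $x_0$ to $x_1$, with $H_2=R_H*R$ and $V_2=R_V*R$. Take $s(R)=s(R_H)=1$ and $s(R_V)=-1$.

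The three lowest elements of $\Gamma$ are $z$, the generator $g$ with state $x_1$ and level $0$, and $z_2$. We have
\[
\partial e_g=R\,e_z,\qquad\partial e_{z_2}=R_H\,e_g-R_V\,e_g-\xi_2\,e_z.
\]
Just before $e_{z_2}$ is attached, the space $Y(z_2)$ is, up to homotopy, an iterated suspension of a graph. The vertices of the graph are the basepoint, $H_2$ and $V_2$. The edges $R_H\times e_g$ and $R_V\times e_g$ join the basepoint to the other two vertices, and the edge $\xi_2\times e_z$ joins those two vertices to each other. So the graph is a triangle, and $e_{z_2}$ fills it in.

Without the edge $\xi_2$, the graph would be an arc, and there would be no sphere to fill. This edge plays the part of the point at which Manolescu and Sarkar glue the moduli space of the row to that of the column.

\end{document}
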